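\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs,mathtools}
\usepackage{fullpage}
\usepackage{tikz}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Har}{\mathscr{H}}
\newcommand{\MC}[1]{\mathcal{#1}}
\newcommand{\om}[1]{\operatorname{#1}}
\newcommand{\Yb}{\overline{Y}_\Gamma}
\newcommand{\McK}{\overline{\Delta}_\Gamma}
\newcommand{\hkq}{/\!\!/\!\!/}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ps}{[\![U^{-1}]\!]}
\newcommand{\ls}{(\!(U^{-1})\!)}

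\begin{document}

\title{Equivariant Instanton Floer Homology of the Binary Polyhedral Spaces from the McKay Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Helle's calculation of the equivariant instanton Floer homology of $S^3/\Gamma$, for finite $\Gamma\subset\om{SU}(2)$, in both orientations and over any principal ideal domain containing $\frac12$. Up to sign, each nonzero coefficient of the Floer differential is the dimension of a vertex of the McKay graph. The homology is then read off from a single split surjection.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

To a rational homology $3$-sphere $Y$ and a principal ideal domain $R$, Miller Eismeier \cite{ME} associates three $\Z/8$-graded groups $I^+(Y)$, $I^-(Y)$ and $I^\infty(Y)$. They are topological invariants \cite{DME}. We assume throughout that $2$ is invertible in $R$ and that the bundle over $Y$ is trivial. The groups are then modules over $R[U]$, where $|U|=-4$, and they lie in an exact triangle of $R[U]$-modules
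\begin{equation}\label{Triangle}
 I^+(Y)\xrightarrow{\;[3]\;} I^-(Y)\xrightarrow{\;[0]\;} I^\infty(Y)\xrightarrow{\;[-4]\;} I^+(Y).
\end{equation}
Helle \cite[Section~6]{Helle} determined all three for the binary polyhedral spaces $Y_\Gamma=S^3/\Gamma$ and their orientation reversals $\Yb$, where $\Gamma\subset\om{SU}(2)$ is finite. Our purpose is to give a simpler proof of that calculation.

The answer has the following shape. Let $A$ be the free $R$-module on the irreducible flat connections, and let $B$ be the total homology of the remaining critical orbits. Then
\[ I^+(\Yb)\cong A\oplus B\ps,\qquad I^-(\Yb)\cong X_\Gamma\subset B[U],\qquad I^\infty(\Yb)\cong B\ls . \]
Here $X_\Gamma$ is an explicit free $R[U]$-module, and the action of $U$ on the first group is twisted by certain integers $n_{\beta\alpha}$. The precise statements, including those for $Y_\Gamma$, are Theorems \ref{Minus}, \ref{Plus}, \ref{Tate} and \ref{Standard}.

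The proof in \cite{Helle} has a geometric and an algebraic half. The geometric half follows Austin \cite{Austin95}, who treated the real-coefficient theory of \cite{AB}. It classifies the equivariant bundles over $S^4$, applies the equivariant index theorem, and finds the minimal solutions of an equation in the representation ring case by case. The integers $n_{\beta\alpha}$ are then evaluated one at a time from a degree formula of Austin. The algebraic half runs the index spectral sequences and solves their extension problems.

We simplify each half. For the geometry, we look directly for the moduli spaces of dimension four that end at an irreducible connection $\beta$. Positivity of the Cartan form shows in a few lines that they correspond to the branches of the McKay graph at $\beta$. A symmetry of the extended Dynkin diagram of the branch then gives the closed formula
\begin{equation}\label{Intro-Formula}
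 n_{\beta\alpha}=\text{the dimension of the neighbour of $\beta$ on the branch belonging to $\alpha$.}
\end{equation}
Neither the classification of bundles nor the equivariant index theorem is needed. For the algebra, the complex defining $I^-(\Yb)$ consists of a single map of free $R[U]$-modules. We show that this map is onto with kernel $X_\Gamma$. It therefore splits, and this controls $I^\pm$ in both orientations without any spectral sequence. It also proves that the signs of the $n_{\beta\alpha}$, which \cite{Helle} leaves undetermined, do not affect the answer.

Several ingredients are due to others. The use of the ADHM construction, the identification of the minimal moduli spaces with spherical space forms by means of highest roots, and the degree formula \eqref{Austin-Degree} go back to Kronheimer and Austin; see \cite{Austin95} and the account in \cite[Section~4]{Helle}. We prove what we need of them. The diagonalization in Proposition \ref{Kleinian} is Kronheimer's \cite{Kronheimer}. The quotients that occur are quiver varieties \cite{Nak94}, and treating the framing as an extra vertex is a standard device for these \cite{CB}. Cancelling the free orbits is the idea behind the reduced complexes of \cite{ME}, which build on \cite{Donaldson,SS}, and the operator $\psi$ below is used in \cite{Helle}. The group $I^\infty$ is calculated for all rational homology spheres in \cite{ME}; we give a direct argument. What appears to be new is the proof of Lemma \ref{Branches}, the formula \eqref{Intro-Formula}, and the use of the splitting in Section \ref{Calculations}.

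We take as given the general construction of the Floer groups in \cite{ME}, the ADHM theorem and the McKay correspondence. The construction in \cite{ME} now incorporates Helle's definition of the completion, and we do not revisit that foundational part of \cite{Helle}. No result on binary polyhedral spaces is quoted from \cite{Austin95} or \cite{Helle} in the proofs.

\subsection{Organization of Paper}
Section \ref{Floer} records what we use from the definition of the Floer groups. In Section \ref{Flat} we place the flat connections on the McKay graph and study its branches. Section \ref{Moduli} determines the grading and the differential, and Section \ref{Calculations} contains the calculation of the groups.

\section{The Floer Complex and the Equivariant Groups}\label{Floer}

Modules are graded by $\Z/8$ unless stated otherwise. (The groups in \cite{Helle} are $\Z$-graded and periodic; their degree $n$ is our degree $n$ mod $8$.) We write $R\ps$ for the $R[U]$-module $R\ls/UR[U]$. For a finitely generated free $R$-module $M$, the symbols $M[U]$, $M\ps$ and $M\ls$ denote the corresponding tensor products. Graded $R$-duals are written $M^\vee$.

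\subsection{The Donaldson Model}
Orient $Y_\Gamma$ as the boundary of $B^4/\Gamma\subset\C^2/\Gamma$, and let $Y$ be $Y_\Gamma$ or $\Yb$ with the round metric. No perturbation is required. Indeed, flat connections are non-degenerate because $\Gamma$ is finite, and instantons are regular by the Weitzenb\"ock formula, because $\R\times Y$ is conformally flat with positive scalar curvature.

The flat connections are the isomorphism classes of representations $\Gamma\to\om{SU}(2)$, and $\theta$ denotes the trivial one. Each flat connection $\alpha$ determines a critical orbit, also called $\alpha$. This orbit is $\om{SO}(3)$, $S^2$ or a point, and $\alpha$ is called irreducible, reducible or fully reducible accordingly.

Let $\MC M(\alpha,\beta)$ be the moduli space of instantons on $\R\times Y$ from $\alpha$ to $\beta$ with a fixed framing at $-\infty$. In the notation of \cite{ME} this is a fiber of the end-point map $e_-$. Write $\MC M^d(\alpha,\beta)$ for its $d$-dimensional part. The grading $j$ satisfies
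\begin{equation}\label{Grading}
 j(\theta)=0,\qquad j(\alpha)-j(\beta)\equiv d \pmod 8\quad\text{if }\MC M^d(\alpha,\beta)\neq\emptyset .
\end{equation}
Parallel transport of the framing along the line through the base point of $Y$ defines a map $e_+\colon\MC M(\alpha,\beta)/\R\to\beta$.

Put $\Lambda=H_*(\om{SO}(3);R)=\Lambda_R[u]$, where $u$ is the fundamental class. The Donaldson model \cite[Chapter~7]{ME} is a complex of $\Lambda$-modules
\[ DCI(Y)=\bigoplus_\alpha H_*(\alpha;R)[j(\alpha)]=A\oplus Au\oplus B . \]
Here $A$ has as basis the point classes $b_\beta$ of the irreducible orbits. The module $B$ has as basis the point classes $b_\alpha$ of the other orbits and the fundamental classes $t_\lambda$ of the reducible orbits $\lambda$. Thus $|b_\alpha|=j(\alpha)$, $|t_\lambda|=j(\lambda)+2$ and $Bu=0$.

Suppose that $j$ takes only the values $0$ and $4$. By degree and $\Lambda$-linearity, the only possible components of the differential are $H_0(\alpha)\to H_3(\beta)$ with $\beta$ irreducible. Such a component sends $b_\alpha$ to the class of the cycle $e_+\colon\MC M^4(\alpha,\beta)/\R\to\beta$. In other words, $\partial x=\psi(x)u$ for $x\in A\oplus B$, where $\psi\colon A\oplus B\to A$ is given by
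\begin{equation}\label{Psi}
 \psi(b_\alpha)=\sum_{\beta\text{ irreducible}}\deg\bigl(e_+\colon\MC M^4(\alpha,\beta)/\R\to\beta\bigr)\,b_\beta,\qquad \psi(t_\lambda)=0 .
\end{equation}

\subsection{The Equivariant Groups}
We use the following general facts from \cite[Chapter~7 and the Appendix]{ME}, together with the triangle \eqref{Triangle}.

\begin{enumerate}[label=(F\arabic*),ref=(F\arabic*)]
\item\label{F1} The groups $I^-(Y)$ and $I^+(Y)$ are the homologies of $DCI(Y)[U]$ and $DCI(Y)\ps$, with differential $\partial\pm Uu$. The sign depends on conventions and will not matter.
\item\label{F2} Unroll $DCI(Y)$ to a $\Z$-graded complex $M$ with one copy of $H_*(\alpha)[s]$ for each integer $s\equiv j(\alpha)$. Let $F_pM$ be the sum of the copies with $s\leq p$. Then $I^\infty(Y)$ is the homology of
\[ \hat C^\infty(M)=\om{lim}_q\om{colim}_p\, C^\infty(F_pM/F_qM), \]
where $C^\infty$ is the Tate complex over $\Lambda$. The functor $C^\infty$ is exact, $C^\infty(\Lambda)$ is acyclic, and $C^\infty(R)$ has homology $R[U,U^{-1}]$.
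\item\label{F3} Poincar\'e duality on each orbit identifies $DCI(Y_\Gamma)$ with the dual complex $DCI(\Yb)^\vee$.
\end{enumerate}

\section{Flat Connections and Branches of the McKay Graph}\label{Flat}

\subsection{The McKay Graph}
Let $Q=\C^2$ be the defining representation of $\Gamma$ and $L$ the regular one. Let $\ip{\cdot}{\cdot}$ be the usual inner product on the representation ring $R(\Gamma)$, and let $C$ be multiplication by $2-Q$. The graph $\McK$ has the irreducible representations as vertices, with $\ip{Q\rho}{\rho'}$ edges between $\rho$ and $\rho'$.

\begin{theorem}[\cite{McKay}]\label{McKay}
For $\Gamma\neq1$, the graph $\McK$ is an extended Dynkin diagram of type $A$, $D$ or $E$ with Cartan matrix $C$. Deleting the trivial representation leaves the underlying Dynkin diagram, and the dimensions of the remaining vertices are the coefficients of its highest root. Every diagram of these types occurs.
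\end{theorem}

In particular the form $\ip{x}{Cx}$ is even and non-negative, and $\ip{x}{Cx}=0$ if and only if $x\in\Z L=\om{Ker}C$. Deleting any vertex leaves a union of Dynkin diagrams, whose roots are the vectors with $\ip{x}{Cx}=2$. We regard a positive root as a representation of $\Gamma$.

The flat connections that are not irreducible are the sums $\chi+\chi^*$ with $\dim\chi=1$. We denote the reducible ones by $\lambda$ and the nontrivial fully reducible ones by $\eta$, with subscripts where necessary. For a cyclic group $C_l$, with $Q=\chi+\chi^*$, the flat connections are
\[ \lambda_k=\chi^k+\chi^{-k},\qquad 0\leq k\leq l/2 . \]
Here $\lambda_0=\theta$, and $\lambda_{l/2}=\eta$ if $l$ is even.

The irreducible flat connections are the $2$-dimensional vertices of trivial determinant. The graphs of the non-cyclic groups are the following trees. The numbers are dimensions, and the trivial representation is at the far left.

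\begin{center}
\begin{tikzpicture}[xscale=0.75,yscale=0.65,every node/.style={inner sep=1.5pt}]
\node at (-1.2,0) {$T^*$};
\node (a0) at (0,0) {$1$}; \node[label=above:$\alpha$] (a1) at (1,0) {$2$}; \node (a2) at (2,0) {$3$};
\node (a3) at (3,0.5) {$2$}; \node (a4) at (4,0.5) {$1$};
\node (a5) at (3,-0.5) {$2$}; \node (a6) at (4,-0.5) {$1$};
\draw (a0)--(a1)--(a2)--(a3)--(a4) (a2)--(a5)--(a6);

\node at (9.3,0) {$O^*$};
\node (b0) at (10.5,0) {$1$}; \node[label=above:$\alpha$] (b1) at (11.5,0) {$2$}; \node (b2) at (12.5,0) {$3$};
\node (b3) at (13.5,0) {$4$}; \node (b4) at (14.5,0) {$3$}; \node[label=above:$\beta$] (b5) at (15.5,0) {$2$};
\node (b6) at (16.5,0) {$1$}; \node (b7) at (13.5,1.1) {$2$};
\draw (b0)--(b1)--(b2)--(b3)--(b4)--(b5)--(b6) (b3)--(b7);

\node at (-1.2,-2.6) {$I^*$};
\node (c0) at (0,-2.6) {$1$}; \node[label=above:$\alpha$] (c1) at (1,-2.6) {$2$}; \node (c2) at (2,-2.6) {$3$};
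\node (c3) at (3,-2.6) {$4$}; \node (c4) at (4,-2.6) {$5$}; \node (c5) at (5,-2.6) {$6$};
\node (c6) at (6,-2.6) {$4$}; \node[label=above:$\beta$] (c7) at (7,-2.6) {$2$}; \node (c8) at (5,-1.5) {$3$};
\draw (c0)--(c1)--(c2)--(c3)--(c4)--(c5)--(c6)--(c7) (c5)--(c8);

\node at (9.3,-2.6) {$D_m^*$};
\node (d0) at (10.5,-2.1) {$1$}; \node (d1) at (10.5,-3.1) {$1$};
\node[label=above:$\alpha_1$] (d2) at (11.5,-2.6) {$2$}; \node (d3) at (12.5,-2.6) {$2$};
\node[label=above:$\alpha_2$] (d4) at (13.5,-2.6) {$2$}; \node (d5) at (15.5,-2.6) {$2$};
\node (d6) at (16.5,-2.1) {$1$}; \node (d7) at (16.5,-3.1) {$1$};
\draw (d0)--(d2)--(d3)--(d4) (d1)--(d2) (d6)--(d5)--(d7);
\draw[dotted,thick] (d4)--(d5);
\end{tikzpicture}
\end{center}

The named vertices are the irreducible flat connections. For $T^*$, the other $2$-dimensional vertices are twists of $Q$ by characters of order three. For $O^*$, the remaining one factors through the symmetric group $S_3$ and has nontrivial determinant. The group $I^*$ has no nontrivial characters. For the binary dihedral group $D_m^*$ of order $4m$, the $k$-th of the $m-1$ middle vertices has trivial determinant exactly when $k$ is odd. This gives $\alpha_1,\dots,\alpha_p$ with $p=\lfloor m/2\rfloor$. The two characters on the left are real. The two on the right are real for even $m$ and dual to each other for odd $m$.

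\subsection{Branches}
\begin{definition}
Let $\beta$ be an irreducible flat connection. A \emph{branch} at $\beta$ is a component $\Delta$ of $\McK-\{\beta\}$. Let $\nu_\Delta$ be its unique vertex adjacent to $\beta$ and $\Har_\Delta$ its highest root, and put
\[ \alpha_\Delta=\beta+C\Har_\Delta . \]
\end{definition}

The following lemma will classify the four-dimensional moduli spaces.

\begin{lemma}\label{Branches}
Let $\beta$ be an irreducible flat connection.
\begin{enumerate}[label=(\roman*)]
\item For each branch $\Delta$ at $\beta$, the multiplicity of $\nu_\Delta$ in $\Har_\Delta$ is one, and $\alpha_\Delta$ is a flat connection supported on $\Delta$.
\item The pairs $(\Har,\alpha)$ of a representation and a flat connection with
\[ C\Har=\alpha-\beta\qquad\text{and}\qquad\ip{\Har}{\alpha+\beta}=2 \]
are precisely the pairs $(\Har_\Delta,\alpha_\Delta)$.
\end{enumerate}
\end{lemma}

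\begin{proof}
(i) Write $\Har=\Har_\Delta$, and let $c\geq1$ be the multiplicity of $\nu_\Delta$ in $\Har$. The highest root is dominant, so $C\Har=\alpha-c\beta$ for an actual representation $\alpha$ supported on $\Delta$. Now $\beta$ occurs once in $\Har+\beta$ and twice in $L$, so $\Har+\beta\notin\Z L$. Therefore
\[ 0<\ip{\Har+\beta}{C(\Har+\beta)}=4-2c , \]
and $c=1$. The virtual representation $C\Har$ has dimension zero and trivial determinant. Hence $\alpha=\alpha_\Delta$ has dimension two and trivial determinant.

(ii) The pair in (i) satisfies $\ip{\Har}{\alpha+\beta}=\ip{\Har}{C\Har}=2$. Conversely, let $(\Har,\alpha)$ satisfy both equations. Since $\ip{L}{\alpha+\beta}=4$, we have $\Har\notin\Z L$, and so
\[ 2\leq\ip{\Har}{C\Har}=\ip{\Har}{\alpha-\beta}=2-2\ip{\Har}{\beta}. \]
Thus $\beta$ does not occur in $\Har$, and $\Har$ is a positive root of some branch $\Delta$. On $\Delta$ we have $C\Har=\alpha\geq0$. So $\Har$ is dominant, and is therefore the highest root.
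\end{proof}

By (i), distinct branches at $\beta$ give distinct connections $\alpha_\Delta$.

\begin{definition}\label{Def-n}
For $\beta$ irreducible, set $n_{\beta\alpha}=\dim\nu_\Delta$ if $\alpha=\alpha_\Delta$ for a branch $\Delta$ at $\beta$, and $n_{\beta\alpha}=0$ otherwise. For non-cyclic $\Gamma$, let $\MC S_\Gamma$ be the graph on the flat connections with an arrow $\alpha\to\beta$ labelled $n_{\beta\alpha}$ whenever this number is nonzero. For cyclic $\Gamma$, let $\MC S_\Gamma$ be the path $\lambda_0,\lambda_1,\lambda_2,\dots$.
\end{definition}

These graphs can be read off at once, because $\alpha_\Delta$ is the sum of the vertices of $\Delta$ to which its extending vertex would be joined. This sum is twice the vertex for $A_1$, and the two ends for $A_n$ with $n>1$. It is the vertex next to the end of the long leg for $D_n$, and the end of the leg of length two for $E_7$.

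The branches are $A_1$ and $A_5$ for $T^*$, and $A_1$ and $D_6$ at both vertices for $O^*$. For $I^*$ they are $A_1$ and $E_7$ at $\alpha$, and $D_8$ at $\beta$. For $D_m^*$, each side of $\alpha_i$ is a branch of type $D$, two copies of $A_1$, or one $A_3$. We obtain
\begin{equation}\label{Graphs}
\renewcommand{\arraystretch}{1.9}
\begin{array}{ll}
T^*\colon & \theta\xrightarrow{1}\alpha\xleftarrow{3}\lambda\\
O^*\colon & \theta\xrightarrow{1}\alpha\overset{3}{\underset{3}{\rightleftarrows}}\beta\xleftarrow{1}\eta\\
I^*\colon & \theta\xrightarrow{1}\alpha\overset{4}{\underset{3}{\rightleftarrows}}\beta\\
D^*_{2p}\colon & \theta,\eta_1\xrightarrow{1}\alpha_1\overset{2}{\underset{2}{\rightleftarrows}}\cdots\overset{2}{\underset{2}{\rightleftarrows}}\alpha_p\xleftarrow{1}\eta_2,\eta_3\\
D^*_{2p+1}\colon & \theta,\eta\xrightarrow{1}\alpha_1\overset{2}{\underset{2}{\rightleftarrows}}\cdots\overset{2}{\underset{2}{\rightleftarrows}}\alpha_p\xleftarrow{2}\lambda .
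\end{array}
\end{equation}
Counting a pair of opposite arrows as one edge, each $\MC S_\Gamma$ is a tree. These are the labelled graphs of \cite[Section~4]{Helle}.

\section{Moduli Spaces and the Differential}\label{Moduli}

In this section we work on $\Yb$ and prove the following.

\begin{theorem}\label{Differential}
The grading $j(\alpha)$ is four times the distance from $\theta$ to $\alpha$ in $\MC S_\Gamma$, modulo $8$. For irreducible $\beta$, the coefficient of $b_\beta$ in $\psi(b_\alpha)$ is $\pm n_{\beta\alpha}$.
\end{theorem}

There is nothing to prove for the trivial group, so we assume $\Gamma\neq1$.

\subsection{Invariant ADHM Data}
Let a compact Lie group $K$ act on a quaternionic vector space $N$ by $\HH$-linear isometries, and take the hyper-K\"ahler moment map that vanishes at the origin. We write $N\hkq K$ for the space of \emph{free} $K$-orbits in its zero set. If nonempty, this is a manifold of dimension $\dim_\R N-4\dim K$ \cite{HKLR}.

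For Hermitian vector spaces $\Har$ and $E$, let
\[ N(\Har,E)=\om{Hom}(\Har,Q\otimes\Har)\oplus\om{Hom}(\Har,E)\oplus\om{Hom}(E,\Har), \]
with elements $(\tau_1,\tau_2,\pi,\sigma)$. This space has a quaternionic structure preserved by $\om{SU}(2)\times\om U(\Har)\times\om U(E)$. The zero set of the moment map of $\om U(\Har)$ is given by
\begin{equation}\label{ADHM-Equations}
 [\tau_1,\tau_2]+\sigma\pi=0,\qquad[\tau_1,\tau_1^*]+[\tau_2,\tau_2^*]+\sigma\sigma^*-\pi^*\pi=0 .
\end{equation}

\begin{theorem}[{\cite{ADHM}; see \cite[Chapter~3]{DK}, \cite[Chapter~3]{Nak99}}]\label{ADHM}
Let $\dim E=2$ and $\Har\neq0$. Then $N(\Har,E)\hkq\om U(\Har)$ is homeomorphic to the moduli space of $\om{SU}(2)$-instantons on $S^4=Q\cup\{\infty\}$ with $c_2=\dim\Har$ and with the fiber at $\infty$ identified with $E$. The correspondence is natural for $\om{SU}(2)\times\om{SU}(E)$, and scaling the data corresponds to dilation. The fiber at $0$ is the cohomology of a natural complex $\Har\hookrightarrow(Q\otimes\Har)\oplus E\twoheadrightarrow\Har$.
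\end{theorem}

For a unitary representation $\Har$ of $\Gamma$ and a flat connection $\alpha$, put
\[ \MC N(\Har,\alpha)=N(\Har,\alpha)^\Gamma\hkq\om U(\Har)^\Gamma . \]

\begin{proposition}\label{Equivariant}
The non-flat part of $\MC M(\alpha,\beta)$ is the disjoint union of the spaces $\MC N(\Har,\alpha)$, over the isomorphism classes of nonzero representations with $C\Har=\alpha-\beta$. If $\MC N(\Har,\alpha)$ is nonempty, its dimension is $2\ip{\Har}{\alpha+\beta}$.
\end{proposition}

\begin{proof}
The map $(t,x)\mapsto e^{-t}x$ is an orientation preserving conformal equivalence from $\R\times\Yb$ to $(Q-0)/\Gamma$. By Uhlenbeck's removal of singularities, $\MC M(\alpha,\beta)$ is the space of $\Gamma$-invariant instantons on $S^4$ whose fiber at $\infty$ is identified with $\alpha$ and whose fiber at $0$ is isomorphic to $\beta$. A framed instanton has no automorphisms. So these are the fixed points of $\Gamma$, acting through $Q$ and $\alpha$ on the moduli spaces of Theorem \ref{ADHM}, that have the right fiber at $0$.

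Suppose that a free $\om U(\Har)$-orbit is fixed by $\Gamma$. For each point of the orbit, there is then a unique unitary action of $\Gamma$ on $\Har$ that makes the point invariant. By uniqueness, an equivalence between invariant points intertwines the actions. The moment map of $\om U(\Har)^\Gamma$ is the restriction of that of $\om U(\Har)$.

An invariant point has trivial stabilizer in $\om U(\Har)$ if and only if it has trivial stabilizer in $\om U(\Har)^\Gamma$. To see this, let $\Har'$ be the subspace generated from the images of $\sigma$ and $\pi^*$ by the $\tau_i$ and $\tau_i^*$. The stabilizer acts trivially on $\Har'$. If $\Har'\neq\Har$, the reflection in $\Har'$ is a nontrivial equivariant element of the stabilizer.

The fixed locus is therefore the disjoint union of the $\MC N(\Har,\alpha)$. On $\MC N(\Har,\alpha)$ the fiber at $0$ is $\alpha+Q\Har-2\Har=\alpha-C\Har$. When this equals $\beta$, the dimension is
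\[ 2\ip{\Har}{Q\Har}+4\ip{\Har}{\alpha}-4\ip{\Har}{\Har}=4\ip{\Har}{\alpha}-2\ip{\Har}{C\Har}=2\ip{\Har}{\alpha+\beta}.\qedhere \]
\end{proof}

\subsection{The Four-Dimensional Moduli Spaces}
Let $\Delta$ be a connected subdiagram of $\McK$ that omits at least one vertex, and let $\Har$ be its highest root. Let $\alpha$ be the part of $C\Har$ supported on $\Delta$, and suppose that $\alpha$ is a flat connection.

By Theorem \ref{McKay}, $\Delta$ is the Dynkin diagram of a finite subgroup $\Gamma'\subset\om{SU}(2)$. We write $Q'$, $L'$ and $C'$ for the objects associated with $\Gamma'$. Each vertex $\rho$ of $\Delta$ corresponds to a nontrivial irreducible representation $\rho'$ of $\Gamma'$, and
\begin{equation}\label{Dictionary}
 \dim\rho'=\ip{\Har}{\rho},\qquad\ip{Q'}{\rho'}=\ip{\alpha}{\rho}.
\end{equation}
The second equation is the rule for attaching the extending vertex.

\begin{proposition}\label{Kleinian}
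In this situation $\MC N(\Har,\alpha)\cong(\C^2-0)/\Gamma'$, compatibly with scaling.
\end{proposition}

\begin{proof}
By Schur's lemma and \eqref{Dictionary},
\[ K\coloneqq\om U(\Har)^\Gamma=\prod_{\rho\in\Delta}\om U(\dim\rho')=\om U(L')^{\Gamma'}/\om U(1). \]
Moreover, $N(\Har,\alpha)^\Gamma$ and $N(L',0)^{\Gamma'}$ are isomorphic complex representations of $K$. Each has one summand $\om{Hom}(\C^{a},\C^{b})$ for every oriented edge of $\overline\Delta_{\Gamma'}$, where $a$ and $b$ are the dimensions of its ends. A quaternionic representation of a compact group is determined up to $\HH$-linear isometry by its underlying complex representation \cite[II.6]{BtD}. Hence $\MC N(\Har,\alpha)\cong N(L',0)^{\Gamma'}\hkq K$.

On the latter space, \eqref{ADHM-Equations} says that $\tau_1$ and $\tau_2$ commute and that $\sum[\tau_i,\tau_i^*]=0$. Make both operators upper triangular in an orthonormal basis. The first diagonal entry of $\sum[\tau_i,\tau_i^*]$ is the squared norm of the off-diagonal part of their first rows, so this part vanishes. By induction both operators are diagonal.

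Their joint spectrum in $\C^2$ is $\Gamma'$-invariant and has at most $|\Gamma'|$ points. So either $\tau=0$, which is not a free orbit, or the spectrum is a single orbit $\Gamma'x$ with $x\neq0$. In the second case $L'$ is the space of functions on $\Gamma'x$, and the $\tau_i$ multiply by the coordinates. This solution exists for every $x\neq0$, and its only automorphisms are scalars. Taking the spectrum therefore gives the required homeomorphism.
\end{proof}

\subsection{The Degree of the End-Point Map}

\begin{proof}[Proof of Theorem \ref{Differential}]
Let $\beta$ be irreducible. By Proposition \ref{Equivariant} and Lemma \ref{Branches}, the space $\MC M^4(\alpha,\beta)$ is empty unless $\alpha=\alpha_\Delta$ for a branch $\Delta$ at $\beta$. In that case it equals $\MC N(\Har_\Delta,\alpha)$, so Proposition \ref{Kleinian} gives
\[ \Sigma\coloneqq\MC M^4(\alpha,\beta)/\R\cong S^3/\Gamma' . \]
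For $\Gamma=C_l$ and $1\leq k\leq l/2$, apply Proposition \ref{Kleinian} to $\Har=\sum_{|i|<k}\chi^i$. Since $C\Har=\lambda_{k-1}-\lambda_k$, it shows that $\MC M^4(\lambda_{k-1},\lambda_k)\neq\emptyset$. Thus every edge of $\MC S_\Gamma$ carries a nonempty four-dimensional moduli space, and the claim about $j$ follows from \eqref{Grading}.

It remains to find the degree of $e_+\colon\Sigma\to\beta=\om{SO}(3)$. Write $\Har=\Har_\Delta$ and $\nu=\nu_\Delta$. Identify $Q$ with $\HH$ so that $\Gamma$ acts by left multiplication and the base point lifts to $1$. Right multiplication by $\om{Sp}(1)=S^3$ commutes with $\Gamma$ and with dilations, and it fixes $0$ and $\infty$. So $\om{Sp}(1)$ acts on $\Sigma$ by pullback. Let $o\colon S^3\to\Sigma$ be the orbit map of an instanton $\mathbf A$.

The value $e_+(o(g))$ is the parallel transport of $\mathbf A$ from $\infty$ to $0$ along the ray through $g$, taken up to sign. Hence $e_+\circ o$ is the clutching function of the bundle over $S^4$, followed by the double cover $\om{SU}(2)\to\om{SO}(3)$. Its degree is $\pm2c_2=\pm2\dim\Har$. As this is nonzero, $o$ is surjective. So $\Sigma$ is homogeneous and $o$ is its universal covering, of degree $\pm|\Gamma'|$. Therefore
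\begin{equation}\label{Austin-Degree}
 \deg e_+=\pm\,2\dim\Har/|\Gamma'| .
\end{equation}

To evaluate this, consider the representation
\[ V=\sum_{\rho\in\Delta}(\dim\rho)\,\rho' \]
of $\Gamma'$. By \eqref{Dictionary} we have $\dim V=\dim\Har$, and by Lemma \ref{Branches}(i) the representation $\nu'$ is one-dimensional. The coefficients of $V$ are those of $L$ on $\Delta$, and $CL=0$. The only edge of $\McK$ leaving $\Delta$ joins $\nu$ to $\beta$, and $\dim\beta=2$. So the nontrivial part of $C'V$ is $2\nu'$. Since $\dim C'V=0$, this gives $C'V=2\nu'-2$. It follows that
\[ C'(V+\nu'V^*)=(2\nu'-2)+\nu'\bigl(2(\nu')^*-2\bigr)=0 . \]
Thus $V+\nu'V^*$ is a multiple of $L'$. The trivial representation does not occur in $V$, and it occurs $\dim\nu$ times in $\nu'V^*$. Hence $V+\nu'V^*=(\dim\nu)L'$. Taking dimensions gives $2\dim\Har=|\Gamma'|\dim\nu$, and so $\deg e_+=\pm\dim\nu=\pm n_{\beta\alpha}$.
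\end{proof}

\begin{remark}
The representations $\nu_\Delta$ are the summands of $Q\otimes\beta$. This explains why the labels on the arrows into any vertex of \eqref{Graphs} add up to $4$.
\end{remark}

\section{Calculation of the Floer Groups}\label{Calculations}

From now on $A$, $B$ and $j$ refer to $\Yb$. By Theorem \ref{Differential} and \ref{F1}, the complex calculating $I^-(\Yb)$ has just two terms. Identifying $Au$ with $A$, it is the map
\begin{equation}\label{Two-Term}
 D\colon(A\oplus B)[U]\to A[U],\qquad D(a+x)=\psi(a+x)-Ua\quad(a\in A[U],\ x\in B[U]).
\end{equation}
The coefficients of $\psi$ are the $n_{\beta\alpha}$ up to signs. The other sign convention in \ref{F1} amounts to replacing $\psi$ by $-\psi$. For the moment we allow all of these signs to be arbitrary.

\subsection{The Case \texorpdfstring{$I^-$}{Iminus}}
Let $X_\Gamma\subset B[U]$ be the $R[U]$-submodule generated by the following elements.
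\[ \renewcommand{\arraystretch}{1.25}
\begin{array}{|c|l|}
\hline
\Gamma & \text{generators of }X_\Gamma\\ \hline
C_l & \text{all }b_\alpha\text{ and all }t_\lambda\\ \hline
T^* & t_\lambda,\quad 3b_\theta-b_\lambda,\quad Ub_\theta\\ \hline
O^* & Ub_\theta,\quad Ub_\eta\\ \hline
I^* & U^2b_\theta\\ \hline
D^*_{4n} & b_\theta-b_{\eta_1},\quad b_{\eta_2}-b_{\eta_3},\quad U^nb_\theta,\quad U^nb_{\eta_2}\\ \hline
D^*_{4n+1} & t_\lambda,\quad b_\theta-b_\eta,\quad U^nb_\theta,\quad U^nb_\lambda\\ \hline
D^*_{4n+2} & b_\theta-b_{\eta_1},\quad b_{\eta_2}-b_{\eta_3},\quad U^n(b_\theta-b_{\eta_2}),\quad U^{n+1}b_\theta\\ \hline
D^*_{4n+3} & t_\lambda,\quad b_\theta-b_\eta,\quad U^n(2b_\theta-b_\lambda),\quad U^{n+1}b_\theta\\ \hline
\end{array} \]
In each row the generators have the form $U^sx$, where $x$ runs through a homogeneous basis of $B$. In particular $X_\Gamma$ is free. The notation of \cite[Section~6.2]{Helle} is $U_\eta^r=U^rb_\eta$, $Z_\lambda^{2r}=U^rt_\lambda$ and $Z_\lambda^{2r+1}=U^rb_\lambda$.

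\begin{theorem}\label{Minus}
For every choice of signs, $D$ is surjective and $\om{Ker}D\cong X_\Gamma$. In particular, there is an isomorphism of graded $R[U]$-modules $I^-(\Yb)\cong X_\Gamma$.
\end{theorem}

\begin{proof}
For cyclic $\Gamma$ we have $A=0$ and $X_\Gamma=B[U]$, so assume that $\Gamma$ is not cyclic. The map $\psi-U$ is injective on $A[U]$, and substituting $\psi$ for $U$ identifies its cokernel with $A$. Hence $D$ has the same kernel and cokernel, up to isomorphism, as
\[ \Phi\colon B[U]\to A,\qquad\Phi(U^rx)=\psi^{r+1}x . \]

Let $\ell(\alpha)$ be the distance in $\MC S_\Gamma$ from $\alpha$ to the set of vertices that are not irreducible. Let $A_r\subset A$ be spanned by the $b_\beta$ with $\ell(\beta)\leq r$. Then $\psi^{r+1}$ induces a map
\[ \phi_r\colon B\to A_{r+1}/A_r , \]
to which only the arrows that increase $\ell$ contribute. Each edge carries at most one such arrow, and $\MC S_\Gamma$ is a tree. After changing the signs of some generators, we may thus assume that all these arrows have positive coefficients. By \eqref{Graphs}, the nonzero values of the $\phi_r$ on generators are
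\[ \renewcommand{\arraystretch}{1.25}
\begin{array}{ll}
T^*\colon & \phi_0b_\theta=b_\alpha,\quad\phi_0b_\lambda=3b_\alpha;\\
O^*\colon & \phi_0b_\theta=b_\alpha,\quad\phi_0b_\eta=b_\beta;\\
I^*\colon & \phi_0b_\theta=b_\alpha,\quad\phi_1b_\theta=4b_\beta;\\
D^*_{2p}\colon & \phi_rb_\theta=\phi_rb_{\eta_1}=2^rb_{\alpha_{r+1}},\quad\phi_rb_{\eta_2}=\phi_rb_{\eta_3}=2^rb_{\alpha_{p-r}}\quad(0\leq r<p/2);\\
D^*_{2p+1}\colon & \phi_rb_\theta=\phi_rb_\eta=2^rb_{\alpha_{r+1}},\quad\phi_rb_\lambda=2^{r+1}b_{\alpha_{p-r}}\quad(0\leq r<p/2).
\end{array} \]
Since $2$ is invertible, every $\phi_r$ is surjective. Its kernel is spanned by those $x$ for which $U^sx$ is a listed generator of $X_\Gamma$ with $s\leq r$.

By induction on $r$, the map $\Phi$ sends the polynomials of degree less than $r$ in $U$ onto $A_r$. So $\Phi$ is surjective, and a nonzero term $U^rx$ is the leading term of an element of $\om{Ker}\Phi$ if and only if $\phi_rx=0$. For each listed generator of $X_\Gamma$, choose a homogeneous element of $\om{Ker}\Phi$ having it as leading term. Subtracting multiples of the chosen elements lowers the degree in $U$ of any nonzero element of $\om{Ker}\Phi$, so they generate. They are independent over $R[U]$, because their leading coefficients are independent over $R$. Hence $\om{Ker}\Phi\cong X_\Gamma$.
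\end{proof}

\begin{corollary}\label{Signs}
For every choice of signs, the complex \eqref{Two-Term} is homotopy equivalent over $R[U]$ to $X_\Gamma$ with zero differential. The isomorphism types of $I^\pm(\Yb)$ and $I^\pm(Y_\Gamma)$ do not depend on the signs.
\end{corollary}

\begin{proof}
The surjection $D$ splits because $A[U]$ is free, which gives the first claim. By \ref{F1} and \ref{F3}, the complexes calculating $I^+(\Yb)$, $I^-(Y_\Gamma)$ and $I^+(Y_\Gamma)$ are obtained from a complex of the form \eqref{Two-Term} by applying
\[ -\otimes_{R[U]}R\ps,\qquad\om{Hom}_{R[U]}(-,R[U])\qquad\text{and}\qquad(-)^\vee , \]
respectively. All three functors preserve homotopy equivalences.
\end{proof}

We may therefore take $\psi(b_\alpha)=\sum_\beta n_{\beta\alpha}b_\beta$ in the statements below.

\subsection{The Case \texorpdfstring{$I^+$}{Iplus}}

\begin{theorem}\label{Plus}
There is an isomorphism $I^+(\Yb)\cong A\oplus B\ps$ under which
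\[ U\cdot\Bigl(a+\sum_{r\geq0}x_rU^{-r}\Bigr)=\psi(a+x_0)+\sum_{r\geq0}x_{r+1}U^{-r}\qquad(a\in A,\ x_r\in B). \]
\end{theorem}

\begin{proof}
The complex is $D\colon(A\oplus B)\ps\to A\ps$. The coefficient of $U^{-r}$ in $D\sum(a_r+x_r)U^{-r}$ is $\psi(a_r+x_r)-a_{r+1}$. Given $a_0$ and all the $x_r$, there is thus a unique choice of $a_1,a_2,\dots$ that produces any prescribed value of $D$. So $D$ is surjective, and $a_0$ and the $x_r$ are free coordinates on its kernel. Multiplication by $U$ replaces them by $a_1=\psi(a_0+x_0)$ and the $x_{r+1}$.
\end{proof}

This is the presentation in \cite[Section~6.1]{Helle}, where $g_\beta=b_\beta$, $V_\eta^r=U^{-r}b_\eta$, $W_\lambda^{2r}=U^{-r}b_\lambda$ and $W_\lambda^{2r+1}=U^{-r}t_\lambda$.

\subsection{The Case \texorpdfstring{$I^\infty$}{Iinfty}}

\begin{theorem}\label{Tate}
There is an isomorphism of $R[U]$-modules $I^\infty(\Yb)\cong B\ls$, and \eqref{Triangle} reduces to a short exact sequence
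\[ 0\to I^-(\Yb)\to I^\infty(\Yb)\to I^+(\Yb)[4]\to0 . \]
\end{theorem}

\begin{proof}
Unroll all modules as in \ref{F2}. The irreducible orbits span a subcomplex $M'=A\oplus Au$ of $M$, and the quotient is $B$ with trivial differential and trivial action of $u$. The sequence $0\to M'\to M\to B\to0$ is exact on each $F_p/F_q$. It remains exact after applying $\hat C^\infty$, because the towers in the inverse limit have surjective maps.

Each $F_pM'/F_qM'$ is a finite iterated extension of shifts of $\Lambda$, so its Tate complex is acyclic. Acyclicity passes to the colimit, and then to the limit of a surjective tower. Hence $\hat C^\infty(M)\to\hat C^\infty(B)$ is a quasi-isomorphism.

Now $B$ is the direct sum of the trivial modules $B_{(s)}=F_sB/F_{s-1}B$. Therefore
\[ \hat C^\infty(B)=\prod_{s\leq0}C^\infty(B_{(s)})\oplus\bigoplus_{s>0}C^\infty(B_{(s)}), \]
and the factor indexed by $s$ has homology $B_{(s)}[U,U^{-1}]$. In a fixed degree, the exponent of $U$ tends to $-\infty$ with $s$. So the homology is $B\ls$.

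Finally, $I^\pm(\Yb)$ lie in even degrees by Theorems \ref{Minus} and \ref{Plus}, so the map of degree $3$ in \eqref{Triangle} vanishes.
\end{proof}

\subsection{The Standard Orientation}
We give $A^\vee$ and $B^\vee$ the dual bases, so that $|b_\alpha^*|=j(\alpha)$ and $|t_\lambda^*|=j(\lambda)-2$.

\begin{theorem}\label{Standard}
There are isomorphisms of graded $R[U]$-modules
\[ I^+(Y_\Gamma)\cong I^-(\Yb)^\vee,\qquad I^-(Y_\Gamma)\cong A^\vee\oplus B^\vee[U],\qquad I^\infty(Y_\Gamma)\cong I^\infty(\Yb). \]
In the second, $U$ acts by multiplication on $B^\vee[U]$, and $U\cdot b_\beta^*=\sum_\alpha n_{\beta\alpha}b_\alpha^*$ for irreducible $\beta$, where the sum runs over all flat connections.
\end{theorem}

\begin{proof}
The first isomorphism is Corollary \ref{Signs} with the functor $(-)^\vee$. The complex calculating $I^-(Y_\Gamma)$ is the transpose of $D$, namely
\[ A^\vee[U]\to(A\oplus B)^\vee[U],\qquad b_\beta^*\mapsto\sum_\alpha n_{\beta\alpha}b_\alpha^*-Ub_\beta^* . \]
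Comparing leading terms in $U$ shows that it is injective and that $A^\vee\oplus B^\vee[U]$ is a complement to its image. So its cokernel is the stated module.

For $I^\infty$, by \ref{F3} the module $B^\vee$ is a subcomplex of $DCI(Y_\Gamma)$ with trivial differential and trivial action of $u$. The quotient is spanned by the irreducible orbits. The proof of Theorem \ref{Tate} therefore gives $I^\infty(Y_\Gamma)\cong B^\vee\ls$. This is isomorphic to $B\ls$ by $b_\alpha^*\mapsto b_\alpha$ and $t_\lambda^*\mapsto Ut_\lambda$.
\end{proof}

\end{document}
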